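\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{{\em Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{{\bf On the isomorphism classes of singular del Pezzo surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ye proved that each singularity type of Gorenstein log del Pezzo surfaces of Picard number one is realized by one, two or infinitely many surfaces. We prove the same alternative for every equisingular deformation class of normal rational del Pezzo surfaces, with no restriction on the Picard number or on the singularities, and we determine which case occurs. We then show that a log del Pezzo surface of Picard number $\rho$ and any index has at most $\rho$ moduli. This bound is sharp for every $\rho$. Finally we show that, in higher Picard number, the alternative becomes false if deformation classes are replaced by singularity types.
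\end{abstract}

\section{Introduction}

Let $V$ be a normal projective surface over $\C$. In this paper $V$ is called a {\it del Pezzo surface} if it is rational and $-K_V$ is an ample ${\bf Q}$-Cartier divisor. It is a {\it log del Pezzo surface} if its singularities are quotient singularities, in which case rationality is automatic.

Let $\pi:U\to V$ be the minimal resolution, $D=\sum D_i$ the reduced exceptional divisor, and $b_i=-D_i^2$. The {\it singularity type} of $V$ is the weighted dual graph of $D$. Two del Pezzo surfaces are in the same (equisingular) {\it deformation class} if their pairs $(U,D)$ are joined by a chain of families of such pairs. We denote by $m(V)$ the number of isomorphism classes in the deformation class of $V$.

\begin{question}
What is $m(V)$? If it is infinite, how many moduli are there?
\end{question}

Ye [Ye, Theorem 1.2] treated the Gorenstein log del Pezzo surfaces of Picard number one. There are two surfaces of each of the types $E_8$, $A_1+E_7$ and $A_2+E_6$, infinitely many of type $2D_4$, and one of each remaining type. Here each type forms a single deformation class (see [PP1, Corollary 1.6] for the four exceptional types).

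We answer Question 1.1 for all del Pezzo surfaces. Put
\begin{equation}\label{h}
h(V)=\dim\Aut V+2\rho(V)-10+\sum_i(3-b_i).
\end{equation}
This is the dimension of the space of first order deformations of $(U,D)$. Its minimum over the deformation class is the {\it number of moduli} $\mu(V)$. The value $m=2$ comes from the following surfaces.

\begin{definition}\label{special}
A del Pezzo surface $V$ is {\rm special of type} $(a,b;d_1,d_2,d_3)$ if $\C^*$ acts on $U$ in such a way that:

$(i)$ there is an invariant open set $W\cong\C^2$ on which the action is $(x,y)\mapsto(\lambda^ax,\lambda^by)$, with $a,b$ positive and coprime;

$(ii)$ the pencil of orbit closures has exactly three reducible members, and they contain the closures $G_1,G_2,G_3$ of the curves $x=0$, $y=0$, $x^b=y^a$;

$(iii)$ $d_i=G_i^2$.

\noindent We then let $\varepsilon(V)$ be the number of $w\in{\bf Z}_{\ge0}a+{\bf Z}_{\ge0}b$ with $d_3<w<ab$ which are of neither of the forms
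$$a(b-1)+ib\quad(0\le i\le d_1),\qquad b(a-1)+ia\quad(0\le i\le d_2).$$
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $V$ be a del Pezzo surface of any Picard number and with any singularities. Then $m(V)$ is $1$, $2$ or $\infty$. More precisely:

$(1)$ $m(V)=2$ if and only if the deformation class of $V$ contains a special surface with $\varepsilon=1$.

$(2)$ $m(V)=\infty$ if and only if $h(V)>0$ and $V$ is not a special surface with $\varepsilon=1$.

$(3)$ The number of moduli $\mu(V)$ is $h(V)$ or $h(V)-1$.
\end{theorem}

Table 1.1 shows how Ye's three pairs, and the two cubic surfaces of type $D_4$ (see [BW]), fit into $(1)$. The last column is the unique integer counted by $\varepsilon$.

\begin{center}
Table $1.1$\\[2mm]
\begin{tabular}{|c|c|c|c|}\hline
Singularity type & $\rho(V)$ & $(a,b;d_1,d_2,d_3)$ & $w$\\ \hline
$E_8$ & $1$ & $(3,2;1,0,1)$ & $2$\\ \hline
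$A_1+E_7$ & $1$ & $(2,1;-2,0,-1)$ & $0$\\ \hline
$A_2+E_6$ & $1$ & $(1,1;-2,-2,-1)$ & $0$\\ \hline
$D_4$ & $3$ & $(1,1;-1,-1,-1)$ & $0$\\ \hline
\end{tabular}
\end{center}

\begin{corollary}\label{cor}
Put $\nu=2\rho(V)-10+\sum(3-b_i)$. If $\nu>0$, then $m(V)=\infty$. If $\Aut V$ is finite, then $\mu(V)=\nu$, and $m(V)\le2$ exactly when $\nu=0$.
\end{corollary}

\begin{remark}{\rm
The following results are related to Theorem \ref{main}.

$(1)$ Ye's theorem was extended to characteristic at least $5$ in [La, Theorem B.7]. Characteristics $2$ and $3$, where the type $E_8$ is realized three times, are treated in [KN]. For index two see [AN], and for Gorenstein surfaces with infinite automorphism group see [CP].

$(2)$ The closest work is that of Palka and Pe\l ka on Picard number one. They classify these surfaces by their height, the least value of $D\cdot C$ for a fibre $C$ of a $\PP^1$-fibration of $U$. In height at most $2$, the log terminal surfaces of a given type form one deformation class with one, two or infinitely many members, and the exceptional types are listed [PP1, Corollary 1.6]. Height $3$ is treated in [PP3]. They also compute the cohomology of $T_U(-\log D)$ for their surfaces.

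$(3)$ Our proof uses no classification of del Pezzo surfaces. In turn, it does not produce a list of singularity types.

$(4)$ The type $A_3+4A_1$ with $\rho=2$ has $\nu=1$. So the entry $m=1$ for this type in [Ye, Table 1.3] should read $\infty$.}
\end{remark}

For log del Pezzo surfaces, the number of moduli has a bound which does not depend on the index.

\begin{theorem}\label{bound}
Let $V$ be a log del Pezzo surface. Then $\mu(V)\le h(V)\le\rho(V)$, and $h(V)\le\rho(V)-1$ if $\Aut V$ is finite. For every $\rho\ge1$ there is a log del Pezzo surface of Picard number $\rho$ with $\rho$ moduli.
\end{theorem}

One may ask whether the alternative $1,2,\infty$ also holds for the set of all surfaces with given singularity type and Picard number. It does not. We write $[b_1,\dots,b_k]$ for a chain of smooth rational curves of self-intersections $-b_1,\dots,-b_k$.

\begin{theorem}\label{three}
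Let $n\ge45$. Consider the singularity type made of the chains $[4]$, $[3,2]$, $[3]$, $[2]$ and of a $(-n)$-curve meeting three disjoint $(-2)$-curves. Up to isomorphism, exactly three log del Pezzo surfaces of Picard number four have this type.
\end{theorem}

Section 2 collects the facts we need on deformations and group actions. In Section 3 we show that additive group actions survive in every equisingular deformation, which reduces the problem to special surfaces. Sections 4, 5 and 6 contain the proofs of Theorems \ref{main}, \ref{bound} and \ref{three}.

\section{Preliminaries}

{\bf A. The minimal resolution}
\medskip

Since $H^1(\OO_U)=0$ and $H^2(\OO_V)=H^0(K_V)^*=0$, the singularities of $V$ are rational. So $D$ is a simple normal crossing (snc) divisor whose connected components are trees of rational curves. Write
$$P=-\pi^*K_V=-K_U-\Delta,$$
where $\Delta\ge0$ is supported on $D$. Then $P$ is nef and big, so $-K_U$ is big. If $Z\ge0$ is supported on $D$ and $Z\cdot D_i<0$ for all $i$, then $P-\eta Z$ is ample for small $\eta>0$.

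A curve $\Gamma\not\subset D$ satisfies $K_U\cdot\Gamma<0$. Hence the {\it negative curves} of $U$, that is, the irreducible curves of negative self-intersection, are the $D_i$ and the $(-1)$-curves. Every vector field on $U$ is tangent to them. The group $\Aut U=\Aut V$ is linear algebraic, with Lie algebra $H^0(T_U)=H^0(T_U(-\log D))$.

\bigskip
\noindent{\bf B. Equisingular deformations}
\medskip

First order deformations of $(U,D)$ are given by $H^1(T_U(-\log D))$, and obstructions lie in $H^2(T_U(-\log D))$ (see [Ka]). For an snc divisor $B$ with rational components on a smooth rational surface $X$, Riemann--Roch gives (cf. [FZ])
\begin{equation}\label{chi}
\chi(X,B):=\chi(T_X(-\log B))=10-2\rho(X)-\sum_{\Gamma\subset B}(\Gamma^2+1).
\end{equation}
This number is unchanged if we blow up a node of $B$ and take the reduced total transform. The next lemma is standard (cf. [HP, Proposition 3.1]).

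\begin{lemma}
We have $H^2(T_U(-\log D))=0$ and $h^1(T_U(-\log D))=h(V)$. Every small deformation of $(U,D)$ is the pair attached to a del Pezzo surface.
\end{lemma}

\pf By Serre duality, a nonzero $H^2$ would give an inclusion of the big line bundle $\OO(-K_U)$ in $\Omega^1_U(\log D)$. By the Bogomolov--Sommese theorem [EV, Corollary 6.9], this sheaf contains no big line bundle. The formula for $h^1$ now follows from (\ref{chi}).

On a nearby fibre $P-\eta Z$ is still ample. So $P$ is nef and big there, and has degree zero only on the components of $D$. These contract to rational singularities of a projective surface [Ar1, Ar2]. \qed

Thus the pairs $(U,D)$ form a smooth algebraic stack, locally of finite type over $\C$. The deformation classes are its connected components, and they are irreducible.

By a {\it chart} we mean a smooth morphism from a smooth irreducible variety $S$ to this stack. We write $V_s,U_s$ for the surfaces over $s\in S$. The stack has dimension $h(V)-\dim\Aut V$ at $V$. Therefore the locally closed set
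$$S_V=\{s\in S: V_s\cong V\},$$
if nonempty, has codimension $h(V)$ in $S$. The function $h(V_s)$ is upper semicontinuous and equals $\mu$ on a dense Zariski open set.

\begin{lemma}\label{mu}
If $\mu(V)>0$, then $m(V)=\infty$. If $\mu(V)=0$, then exactly one isomorphism class in the deformation class has $h=0$.
\end{lemma}

\pf A chart is not a finite union of subvarieties of positive codimension. An isomorphism class with $h=0$ is an open point of an irreducible stack, and there is at most one such point. \qed

We shall often shrink a chart to a small analytic ball around a point representing $V$. A smooth rational curve of self-intersection $\ge-1$ extends over such a ball [Ko], and so does each $D_i$. Hence {\it every smooth rational curve on $U$ extends}.

\begin{lemma}\label{neg}
If $V$ and $V'$ are in the same deformation class, then there is an isometry ${\rm Pic}\,U\cong{\rm Pic}\,U'$ which preserves the canonical class and maps the negative curves bijectively to the negative curves.
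\end{lemma}

\pf It suffices to treat a family over a ball. Fix a class $E$. The set of points where $E$ is the class of a negative curve is open. Let $s$ be in its closure. Then $E$ is effective on $U_s$, and $E^2<0$, so some negative curve $\Gamma\subset U_s$ has $\Gamma\cdot E<0$. This curve extends to a nearby fibre on which $E$ is an irreducible curve. Hence $\Gamma=E$, and the set is also closed. \qed

\noindent{\bf C. One-parameter groups}
\medskip

Let $G\subset\Aut U$ be isomorphic to $\C_+$ or $\C^*$, with generating vector field $\xi$. The closures of the general orbits form a pencil. Let $\sigma:Y\to U$ be the minimal resolution of its base points and $f:Y\to\PP^1$ the resulting $\PP^1$-fibration. Let $C$ be a general fibre and $r$ the number of singular fibres. The action lifts to $Y$. Over each base point there is a horizontal $(-1)$-curve, and no $\sigma$-exceptional $(-1)$-curve is vertical.

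Recall that a singular fibre can be contracted onto any of its components of multiplicity one. If it has only one $(-1)$-curve, that curve has multiplicity at least two.

If $G=\C_+$, the only horizontal invariant curve is a section $H$, fixed pointwise.

If $G=\C^*$, the horizontal invariant curves are two disjoint sections $F^+$ and $F^-$, and these are the only curves fixed pointwise (see [OW]). The surface $Y$ arises from a Hirzebruch surface $\Sigma_e$ by blowing up fixed points. So each singular fibre is a chain $R_1,R_2,\dots$ leading from $R_0=F^+$ to $F^-$, and
\begin{equation}\label{sum}
(F^+)^2+(F^-)^2\le-r.
\end{equation}
Near such a fibre $Y$ is toric, with coordinates $t$ on the base and $z$ along the orbits. We may choose them so that the vectors $v_j=(\ord_{R_j}t,\ord_{R_j}z)$ satisfy
\begin{equation}\label{rec}
v_0=(0,1),\qquad v_1=(1,0),\qquad v_{j-1}+v_{j+1}=-R_j^2\,v_j.
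\end{equation}
The first entry of $v_j$ is the multiplicity of $R_j$ in the fibre.

Let $B_Y$ be the reduced sum of $F^+$, $F^-$ and the singular fibres. As a section of $T_Y(-\log B_Y)$, the field $\xi$ vanishes nowhere, and we have an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\OO_Y\longrightarrow T_Y(-\log B_Y)\longrightarrow f^*\OO_{\PP^1}(2-r)\longrightarrow0.
\end{equation}

\begin{lemma}\label{toric}
If $U$ is toric, then $h(V)=0$. This is the case if $U$ has a $\C^*$-action with $r\le2$.
\end{lemma}

\pf The toric boundary $B$ contains $D$, and $T_U(-\log B)$ is trivial. The quotient $T_U(-\log D)/T_U(-\log B)$ is the sum of the normal bundles of the components of $B-D$. These have degree $\ge-1$, so $h(V)=0$. If $r\le2$, then $Y$ is toric, and so is its contraction $U$. \qed

\section{Reduction to the Special Surfaces}

\begin{lemma}\label{extend}
Assume that $U$ is not toric. If $G=\C_+$, or if $G=\C^*$ and the pencil has no base point, then $\xi$ extends to a holomorphic family of vector fields $\xi_s$ on the nearby fibres $U_s$ of a chart.
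\end{lemma}

\pf {\it Step 1. The morphism $\sigma$ extends to a family ${\cal Y}\to{\cal U}$ over a small ball $S$ in such a way that all components of the singular fibres of $f$, and all components of the zero divisor of $\xi$ on $Y$, extend.}

These components are smooth rational curves. So there is nothing to prove if $Y=U$. Suppose that $G=\C_+$ and that there is a base point. Then $H$ is $\sigma$-exceptional and $H^2=-1$.

Contract each singular fibre onto its component meeting $H$. We get $\Sigma_1$, on which the zero set of $\xi$ is the union of $H$ and one fibre. The centres of $Y\to\Sigma_1$ are fixed points outside $H$. Hence $r\le1$.

Now choose any birational morphism $U\to\Sigma_e$. The group $G$ preserves the induced ruling of $U$. It acts nontrivially on the base, since its own pencil has a base point. Let $\infty$ be the fixed point of the base. Choose an invariant section of $\Sigma_e$ of self-intersection $-e$, and let $B\subset U$ be the union of its proper transform and the fibre over $\infty$. Then $B$ is an invariant snc divisor whose components have self-intersection $\le0$. Moreover $U-B\cong\C^2$, and this set contains no fixed point.

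So $\sigma$ is a composition of blow-ups at points of $B$ and of its total transforms. We extend $B$ over $S$, and then extend each centre to a section lying on the same components. This gives ${\cal Y}$, and all components of $\sigma^{-1}(B)$, including $H$, extend.

There is a nonconstant $G$-invariant regular function on $U-B$. Therefore some whole fibre $\Phi$ of $f$ lies in $\sigma^{-1}(B)$. If $\Phi$ were smooth, it would be a $0$-curve meeting $H$, and $\sigma(\Phi)$ would be a component of $B$ of positive self-intersection. So $\Phi$ is singular, and it is the only singular fibre. Since smooth fibres extend as well, Step 1 is proved.

{\it Step 2.} As $H^1(\OO_Y(C))=0$, the morphism $f$ extends to ${\bf f}:{\cal Y}\to\PP^1$. By Step 1, each singular fibre $\sum m_\Gamma\Gamma$ extends to a family of fibres. So the relative differential of ${\bf f}$ vanishes on the extension ${\cal R}$ of $\sum(m_\Gamma-1)\Gamma$, the sum being taken over all singular fibres. Contraction with this differential gives a homomorphism
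$${\cal F}:=\omega_{{\cal Y}/S}^{-1}\otimes{\bf f}^*\omega_{\PP^1}\otimes\OO({\cal R})\longrightarrow T_{{\cal Y}/S}.$$
On $Y$ it identifies ${\cal F}|_Y$ with the sheaf of vertical vector fields. Thus $\xi$ is a section of ${\cal F}|_Y$.

By Step 1, the divisor of this section extends to an effective relative divisor ${\cal Z}$. The line bundles $\OO({\cal Z})$ and ${\cal F}$ agree on $Y$. Since $H^1(\OO_Y)=0$, they agree after shrinking $S$. So $\xi$ extends to ${\cal Y}$, and the extension descends to ${\cal U}$. \qed

\begin{lemma}\label{jump}
We have $h(V)\le\mu(V)+1$. If equality holds, then $U$ has a $\C^*$-action whose pencil has a base point and for which $r\ge3$.
\end{lemma}

\pf By Lemma \ref{toric} we may assume that $U$ is not toric, so a maximal torus of $\Aut U$ has dimension at most one. The Lie algebra of $\Aut U$ is spanned by that of a maximal torus and those of the subgroups $\C_+$. By Lemma \ref{extend}, $\dim\Aut U_s\ge\dim\Aut U-1$ for nearby $s$. Equality is possible only if the torus is one-dimensional and its pencil has a base point. Now use (\ref{h}) and Lemma \ref{toric}. \qed

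\begin{lemma}\label{star}
Suppose that $U$ has a $\C^*$-action whose pencil has a base point $q$, and that $r\ge3$. Name the sections so that $\sigma(F^-)=q$.

$(1)$ The point $q$ is the only base point, and $F^+$ is a component of $D$.

$(2)$ The $i$-th singular fibre maps to a chain $R_{i,1},\dots,R_{i,n_i}$ on $U$ with $n_i\ge2$. It starts at $R_{i,0}=F^+$, and only its last member passes through $q$. The curves $R_{i,j}$ with $j<n_i$ are negative, and $\rho(U)=1+\sum(n_i-1)$.

$(3)$ The curve $F^+$ meets exactly $r$ other negative curves. It is the only negative curve which meets three pairwise disjoint negative curves.

$(4)$ If $r=3$, then $V$ is special, with $G_i=R_{i,n_i}$.
\end{lemma}

\pf (1) We have $(F^-)^2=-1$, so $(F^+)^2\le-2$ by (\ref{sum}). Thus $F^+$ does not lie over a base point, and its image is a component of $D$.

(2) The set $\sigma^{-1}(q)$ is connected. So it consists of $F^-$ and a final segment, possibly empty, of each chain. If $n_i=1$, the only possible $(-1)$-curve in the fibre would be its first component, which has multiplicity one. This is impossible. The curves $R_{i,j}$ with $j<n_i$ are not affected by $\sigma$, so they are negative. Counting components gives $\rho(U)$.

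(3) Negative curves are invariant, so they are among the $R_{i,j}$. The curves $R_{i,1}$ are negative and pairwise disjoint. For $1\le j<n_i$, the only invariant curves meeting $R_{i,j}$ are $R_{i,j\pm1}$. Those meeting $R_{i,n_i}$ are $R_{i,n_i-1}$ and curves through $q$, and any two of the latter meet.

(4) The points flowing to $q$ form an open set $W\cong\C^2$ with a linear action [BB]. After inverting the action if necessary, its weights $a,b$ are positive and coprime. The pencil is spanned by $x^b$ and $y^a$. If $b>1$, the member $x^b=0$ is not reduced, so it gives a singular fibre. If $b=1$, we may replace $x$ by $x-cy^a$. The same applies to $y$. So the coordinates can be chosen as in Definition \ref{special}. \qed

Conversely, the action on a special surface satisfies the hypotheses of Lemma \ref{star}, and $r=3$ by (2).

\begin{theorem}\label{reduction}
If $\mu(V)=0$ and $h(V)>0$, then $V$ is special and $h(V)=1$.
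\end{theorem}

\pf By Lemma \ref{jump}, every member of the deformation class has $h\le1$, and Lemma \ref{star} applies to $V$. We must exclude $r\ge4$.

Take a chart $S$ containing $V$. The locus where $h=1$ is a proper closed subset of $S$, and it is a disjoint union of sets $S_{V'}$ of codimension one. So only finitely many isomorphism classes occur in $S$.

On the other hand, we can move the $r$ singular fibres of $Y$ while keeping the same pattern of blow-ups. This gives a deformation of $(U,D)$ through surfaces with $\C^*$-action. A linear algebraic group has only countably many conjugacy classes of subgroups $\C^*$. Each class determines the position of the reducible members of its pencil up to ${\rm PGL}_2$. So if $r\ge4$, uncountably many isomorphism classes occur arbitrarily near $V$. This is a contradiction. \qed

\section{The Number of Isomorphism Classes}

In this section we prove Theorem \ref{main}.

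\begin{lemma}\label{unique}
Two special surfaces $V,V'$ in the same deformation class are isomorphic.
\end{lemma}

\pf Identify the Picard lattices by Lemma \ref{neg}, and use primes for the objects on $U'$. By Lemma \ref{star}(3), we have $F^+=F'^+$ and, after renumbering, $R_{i,1}=R'_{i,1}$.

For $1\le j<n_i$, the only negative curves that can meet $R_{i,j}$ are $R_{i,j\pm1}$, and the same holds on $U'$. Induction on $j$ gives
$$R_{i,j}=R'_{i,j}\quad\mbox{whenever}\quad j\le\min(n_i,n_i')\ \mbox{ and }\ j<\max(n_i,n_i'),$$
because in this range at least one of the two curves is negative. By (\ref{rec}), the vectors $v_j$ of the two $i$-th chains agree for $j\le\min(n_i,n'_i)$. In particular the multiplicities $m_{i,j}$ agree.

The class of the pencil on $U$ is $M=\sum_{j=1}^{n_i}m_{i,j}R_{i,j}$, for each $i$. Choose a class $L=P-\eta Z$ which is ample on both $U$ and $U'$. If $n_i<n'_i$, then $M'-M$ is effective and nonzero on $U'$, so $L\cdot M<L\cdot M'$. Likewise $n_k>n'_k$ implies $L\cdot M>L\cdot M'$. But $\sum n_i=\sum n'_i$ by Lemma \ref{star}(2). Hence $n_i=n'_i$ for all $i$.

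Contract the singular fibres of $Y$ and $Y'$ onto their first components. In both cases we obtain $\Sigma_e$ with $e=-(F^+)^2$, together with two disjoint sections and three fibres. Identifying these data gives an equivariant birational map from $U$ to $U'$. It takes $R_{i,j}$ to $R'_{i,j}$ for all $j\le n_i$, since these are toric divisors with the same vector. So neither the map nor its inverse contracts an invariant curve, and it is an isomorphism. \qed

\begin{lemma}\label{eps}
If $V$ is special, then $h(V)=\varepsilon(V)$.
\end{lemma}

\pf Let $\Lambda={\bf Z}_{\ge0}a+{\bf Z}_{\ge0}b$. It misses $\gamma=(a-1)(b-1)/2$ positive integers, all smaller than $2\gamma$. Put
\begin{align*}
I&=\{w\in\Lambda:w<ab\},& I_1&=\{a(b-1)+ib:0\le i\le d_1\},\\
I_3&=\{w\in\Lambda:w\le d_3\},& I_2&=\{b(a-1)+ia:0\le i\le d_2\}.
\end{align*}
The morphism $\sigma$ is composed of blow-ups at nodes of the total transforms of $G_1+G_2$. On $Y$, the proper transforms of $G_1,G_2,G_3$ have self-intersections
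$$d_1-\lceil a/b\rceil,\qquad d_2-\lceil b/a\rceil,\qquad d_3-ab.$$
These are negative, so $I_i\subset I$ for each $i$, and $\varepsilon(V)=|I|-|I_1\cup I_2\cup I_3|$.

{\it The Euler characteristic.} By (\ref{seq}), $\chi(Y,B_Y)=1$. Remove the proper transform of $G_3$ from $B_Y$, and let $B'$ be the image of the rest on $U$. Then $\chi(U,B')=1+(d_3-ab+1)$. The divisor $D$ consists of the components of $B'+G_3$ of self-intersection $\le-2$, and only the $G_i$ can have self-intersection $\ge0$. So (\ref{chi}) gives
$$\chi(U,D)=1-ab+\sum_{i=1}^3\max(d_i+1,0).$$
We have $|I|=ab-\gamma$ and $|I_i|=\max(d_i+1,0)$ for $i=1,2$. If $\gamma>0$, then $G_3$ has arithmetic genus $\gamma$ and is not in $D$, so $d_3\ge2\gamma-1$ by adjunction. In all cases, then, $|I_3|=\max(d_3+1,0)-\gamma$. Therefore
\begin{equation}\label{chis}
\chi(U,D)=1-|I|+|I_1|+|I_2|+|I_3|.
\end{equation}

{\it The vector fields.} Let $\theta\ne0$ be a homogeneous polynomial vector field on $W$ which lowers the weighted degree by $u$. Near the $i$-th chain write
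$$\theta=t^kz^u\big(\alpha(t)\,t\partial_t+\beta(t)\,z\partial_z\big),\qquad(\alpha(0),\beta(0))\ne(0,0),$$
and let $\ell_j$ be the scalar product of $(k,u)$ and $v_j$. The field $\theta$ is regular along $R_{i,j}$ and tangent to it exactly when $\ell_j\ge0$. The components of $U-W$ are the negative curves $R_{i,j}$ with $j<n_i$. So $\theta$ is regular on $U$ if and only if $\ell_j\ge0$ for $0\le j<n_i$, on each chain. In particular we need $u=\ell_0\ge0$.

If $u=0$, a regular $\theta$ preserves the pencil and its three reducible members. It is then vertical, and so a constant multiple of $\xi$.

Let $u>0$, and put $w=ab-u$. The vectors $v_j$ lie in order in a strictly convex cone. Hence $\ell_j\ge0$ for some $j$ implies the same for all smaller $j$. If $\theta$ is tangent to $G_i$, then $\ell_{n_i}\ge0$ and the $i$-th chain imposes no condition.

Otherwise $\theta$ induces a nonzero rational section of $\OO_{G_i}(G_i)$, a bundle of degree $d_i$. The order of this section at $G_i\cap R_{i,n_i-1}$ is $\ell_{n_i-1}$. Its order at $q$, on the normalization of $G_i$, is $(a-u)/b$, $(b-u)/a$ or $w$, for $i=1,2,3$ respectively. It has no other zeros or poles. So $\ell_{n_i-1}\ge0$ if and only if $w\in I_i$. We conclude that $\theta$ is regular on $U$ if and only if it is tangent to every $G_i$ with $w\notin I_i$.

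Let $f_1=x$, $f_2=y$, $f_3=x^b-y^a$. Let $N_i$ be the part of $\C[x,y]/(f_i)$ of degree $\deg f_i-u$, so that $\dim N_i\le1$. The map $\theta\mapsto(\theta f_1,\theta f_2)$ identifies the polynomial fields of degree $-u$ with $N_1\oplus N_2$. The map $\theta\mapsto\theta f_3\in N_3$ is injective on each of these two summands.

So there are no such fields unless $w\in I$. If $w\in I$, they form a hyperplane in $N_1\oplus N_2\oplus N_3$ whose equation involves every nonzero $N_i$. Thus the regular ones form a space of dimension $\max(k_w-1,0)$, where $k_w$ is the number of sets $I_i$ containing $w$. Summing over $w$, we get
$$\dim\Aut V=1+|I_1|+|I_2|+|I_3|-|I_1\cup I_2\cup I_3|.$$
Subtracting (\ref{chis}) gives $h(V)=\varepsilon(V)$. \qed

\begin{lemma}\label{drop}
If $V$ is special and $h(V)>0$, then $\mu(V)=h(V)-1$.
\end{lemma}

\pf Otherwise $\mu(V)=h(V)$ by Lemma \ref{jump}. Then $h^0(T_{U_s})$ is constant near $V$ in a chart, and the generator $\xi$ of the action extends to fields $\xi_s$. Each $\xi_s$ has a zero $q_s$ near $q$, with eigenvalues close to $a$ and $b$.

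The surface $U_s$ is not toric, because $F^+$ meets three other negative curves. So the semisimple part of $\xi_s$ is tangent to a subgroup $\C^*$ of $\Aut U_s$. This subgroup fixes $q_s$, and its weights there have the same sign. Thus $q_s$ is a base point of its pencil. We have $r\ge3$ by Lemma \ref{toric}, and then $r=3$ by Lemmas \ref{neg} and \ref{star}(3).

So $V_s$ is special, and $V_s\cong V$ by Lemma \ref{unique}. This holds for all nearby $s$, which contradicts ${\rm codim}\,S_V=h(V)>0$. \qed

{\em Proof of Theorem \ref{main}.} Assertion (3) is Lemma \ref{jump}. If $\mu>0$, then $m=\infty$ by Lemma \ref{mu}. In this case every member of the class has $h>0$, and by Lemmas \ref{eps} and \ref{drop} none is special with $\varepsilon=1$.

Let $\mu=0$. Exactly one member has $h=0$. By Theorem \ref{reduction} and Lemma \ref{eps}, the other members are precisely the special surfaces with $\varepsilon=1$ in the class. By Lemma \ref{unique} there is at most one of these. This proves (1) and (2). \qed

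{\em Proof of Corollary \ref{cor}.} By (\ref{h}) we have $\mu(V)\ge\nu$. If $\Aut V$ is finite, then $h(V)=\nu$, so $\mu(V)=\nu$. We have just seen that $m(V)\le2$ if $\mu(V)=0$, and $m(V)=\infty$ otherwise. \qed

\section{The Number of Moduli of Log del Pezzo Surfaces}

In this section we prove Theorem \ref{bound}. Let $V$ be a log del Pezzo surface, so that the coefficients of $\Delta$ are smaller than one. Put $\kappa=K_U\cdot(K_U+D)$. Formula (\ref{h}) becomes
$$h(V)=\rho(V)+\dim\Aut V-\kappa.$$
So we have to show that $\kappa\ge1$ and $\dim\Aut V\le\kappa$.

\begin{lemma}\label{kappa}
Let $g$ be the number of non-Gorenstein points of $V$. Then
$$\kappa\ge K_V^2>0\qquad\mbox{and}\qquad\kappa\ge h^0(-K_V)-1+g.$$
\end{lemma}

\pf We have $\kappa=P^2+K_U\cdot(D-\Delta)$ and $K_U\cdot D_i\ge0$. This gives the first inequality.

Let $E=\lfloor2\Delta\rfloor$, a reduced divisor, and let $c$ be the number of its connected components. Since $2P$ is nef and big with snc fractional part, the Kawamata--Viehweg theorem [EV, Corollary 5.12] shows that $K_U+\lceil2P\rceil=-K_U-E$ has no higher cohomology. As $E\le\lceil\Delta\rceil$, we get
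$$h^0(-K_V)=h^0(-K_U-\lceil\Delta\rceil)\le\chi(-K_U-E)=1+K_U\cdot(K_U+E)-c.$$
Thus $\kappa-h^0(-K_V)+1\ge K_U\cdot(D-E)+c$. Each non-Gorenstein point contributes at least one to the right side: to $c$ if a component of $E$ lies over it, and to $K_U\cdot(D-E)$ otherwise. \qed

\begin{lemma}\label{mult}
If $\Aut V$ contains $\C^*$, then $h(V)\le\rho(V)$.
\end{lemma}

\pf By Lemma \ref{toric} we may assume $r\ge3$.

{\it Case 1. There is no base point.} Then $Y=U$ and $D\le B_Y$. As in Lemma \ref{toric}, $H^1(T_U(-\log B_Y))$ surjects onto $H^1(T_U(-\log D))$. So $h(V)\le r-3$ by (\ref{seq}).

By (\ref{sum}) we may assume $F^+\subset D$. If a singular fibre has only one $(-1)$-curve, its component meeting $F^+$ lies in $D$. In the graph of a quotient singularity every vertex has at most three neighbours. So at least $r-3$ singular fibres have two or more components outside $D$. Hence $\rho(V)\ge r-3$.

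{\it Case 2. There is a base point $q$.} By Lemma \ref{star}(1), $\xi$ vanishes on no curve of $V$. So the map
$$H^0(T_U)\longrightarrow H^0(-K_V),\qquad\theta\mapsto\xi\wedge\theta,$$
has kernel $\C\xi$. The general orbit on $V$ joins the points $p^+=\pi(F^+)$ and $p^-=\pi(q)$.

Suppose that $p\in\{p^+,p^-\}$ is a Gorenstein point. Then $\xi\wedge\theta$ vanishes at $p$. Indeed, $\xi(p)=0$ if $p$ is smooth, and $\xi\wedge\theta$ vanishes along $D$ if $p$ is singular.

On the other hand, some global section of $-K_V$ does not vanish at $p$. To see this, choose a semi-invariant local generator $\tau$ of $\OO(-K_V)$ at $p$. For $N$ large and divisible, choose a semi-invariant section $\tau'$ of $-NK_V$ with $\tau'(p)\ne0$. Then $\tau'/\tau^N$ is an invariant rational function which is regular at $p$. It is constant, because the general orbit has $p$ in its closure. So $\tau$ is regular on $V$.

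An ample linearized line bundle has different weights at $p^+$ and $p^-$. So if both points are Gorenstein, the two vanishing conditions are independent. At least $2-g$ of these two points are Gorenstein, and therefore
$$\dim\Aut V-1\le h^0(-K_V)-(2-g).$$
By Lemma \ref{kappa}, $\dim\Aut V\le\kappa$. \qed

\begin{lemma}\label{unip}
If the identity component $G^0$ of $\Aut V$ is unipotent, then $\dim G^0\le\kappa$.
\end{lemma}

\pf {\it Case 1. $G^0$ has an open orbit.} This orbit is isomorphic to $\C^2$. It carries a nowhere vanishing $2$-form $\omega$, unique up to a scalar and hence invariant. The space $H^0(-K_V)$ contains nonzero wedge products of vector fields. So it contains a nonzero invariant vector, which must be a multiple of $\omega^{-1}$.

Every $\theta\in{\rm Lie}\,G^0$ satisfies $i_\theta\omega=d\psi$ for a polynomial $\psi$. These polynomials, the constants included, form a space of dimension $\dim G^0+1$. We now compare pole orders along the boundary, as is done for additive groups in [HT].

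Let $\Gamma$ be a curve of $V$ outside the orbit, and $c\ge0$ the order of the pole of $\omega$ along $\Gamma$. If $\psi$ has a pole of order $k\ge1$ along $\Gamma$, then $d\psi=i_\theta\omega$ has a pole of order $k+1$, so $k+1\le c$. Hence $\psi\,\omega^{-1}\in H^0(-K_V)$. This gives $\dim G^0\le h^0(-K_V)-1\le\kappa$.

{\it Case 2. $G^0$ has no open orbit.} Put $\dim G^0=k+1$. Since $\kappa\ge1$, we may assume $k\ge1$. Choose a central subgroup $\C_+$, and use the notation of Section 2.C for it. On a suitable open set, which is the product of a curve with coordinate $t$ and of $\C$, we have $\xi=\partial_y$.

Every vector field on $U$ is proportional to $\xi$ and commutes with it, so it has the form $\varphi(t)\partial_y$. We can choose one, $\theta\ne0$, for which $\varphi$ vanishes to order at least $k$ on a given general fibre $C$.

Put $d=\sigma^*P\cdot C$. The only horizontal curve on $Y$ which can be exceptional over $V$ is the section $H$, and its discrepancy is larger than $-1$. Since $-K_Y\cdot C=2$, we get $d>1$.

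Choose $N$ such that $-NK_V$ is very ample. A general section has the form $\psi(t,y)(\partial_t\wedge\partial_y)^N$, where $\psi$ is a polynomial of degree $Nd$ in $y$. Apply the Lie derivative along $\theta$ to it $Nd$ times. The result is the nonzero global section
$$\varphi^{Nd}\,(\partial_y^{Nd}\psi)\,(\partial_t\wedge\partial_y)^N,$$
which vanishes to order at least $Ndk$ along $C$. Intersecting with $-K_V$ gives $K_V^2\ge kd^2>k$. As $\kappa$ is an integer and $\kappa\ge K_V^2$, we get $\kappa\ge k+1$. \qed

{\em Proof of Theorem \ref{bound}.} A connected linear algebraic group is unipotent or contains $\C^*$. So the inequalities follow from Lemmas \ref{kappa}, \ref{mult} and \ref{unip}.

For sharpness, take a surface $U=Y$ as in Section 2.C with three fibres $[2,1,2]$ and $\rho$ fibres $[1,1]$, and with $(F^+)^2=-2$ and $(F^-)^2=-\rho-1$. Let $R$ be the sum of the six vertical $(-2)$-curves. The divisor $D=F^++F^-+R$ contracts to two quotient singularities on a surface $V$ of Picard number $\rho$.

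In $\Delta$, the curves $F^\pm$ have coefficients smaller than $1$, and the components of $R$ have coefficients smaller than $1/2$. So $P$ is positive on all vertical curves outside $D$. By (\ref{seq}),
$$-K_U\equiv F^++F^-+\tfrac12R+\tfrac12C.$$
Thus $P-\frac12C$ is numerically equivalent to an effective divisor supported on $D$. It follows that $P$ is positive on the horizontal curves outside $D$, and that $P^2=\frac12P\cdot C>0$. So $-K_V$ is ample.

Here $\kappa=(2-\rho)+(\rho-1)=1$, so $h(V)\ge\rho$. In particular $U$ is not toric, and all subgroups $\C^*$ of $\Aut U$ are conjugate to the given one, whose pencil has no base point. By Lemma \ref{jump}, $\mu(V)=h(V)=\rho$. For $\rho=1$ this is the family of type $2D_4$. \qed

\section{A Singularity Type with Three Isomorphism Classes}

In this section we prove Theorem \ref{three}. Let $V$ be a log del Pezzo surface of Picard number four and of the stated type. Let $H\subset D$ be the $(-n)$-curve, and call the three $(-2)$-curves meeting it the {\it arms}. The coefficient of $H$ in $\Delta$ is $\delta=1-1/(2n-3)$, and that of each arm is $\delta/2$. The remaining coefficients are $1/2$ for $[4]$, $2/5$ and $1/5$ for $[3,2]$, $1/3$ for $[3]$, and $0$ for $[2]$.

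\medskip
{\it The fibration.} Since $\rho(U)=13$, the surface $U$ arises from a Hirzebruch surface by eleven blow-ups. Let $C$ be a fibre of the ruling. The curve $H$ is not vertical, because $n>11$. From $P\cdot C>0$ we get $H\cdot C\le2$, and $H\cdot C=2$ would give $H^2\ge-44$. So $H$ is a section.

Contract $U$ to $\Sigma_n$ without touching $H$. Every other horizontal curve $\Gamma$ then satisfies $\Gamma^2\ge(n-11)(\Gamma\cdot C)^2>0$. So $D-H$ is vertical.

\medskip
{\it The singular fibres.} In a fibre, the multiplicities of the neighbours of a $(-b)$-curve of multiplicity $k$ add up to $bk$. We apply this rule starting from the component meeting $H$, which has multiplicity one.

Suppose that this component is a $(-1)$-curve. It has a single neighbour in the fibre. As $P$ is positive on the $(-1)$-curve, the coefficient of this neighbour in $\Delta$ is less than $1-\delta<1/5$. So the fibre is $[1,1]$ or $[1,2,1]$.

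Suppose that it is an arm. Then either it meets two $(-1)$-curves of multiplicity one, which complete the fibre, or it meets one $(-1)$-curve of multiplicity two. In the second case there follows a component of $D$ of multiplicity one. If this is the $(-4)$-curve, the same alternative arises again. Otherwise the fibre ends with one of
$$X_1=[2],\qquad X_2=[3,1],\qquad X_3=[3,2,1].$$
So the three fibres containing the arms are among those of Table 6.1.

\begin{center}
Table $6.1$\\[2mm]
\begin{tabular}{|l|c|}\hline
Fibre & Number of blow-ups\\ \hline
$[2,1,X_i]$ & $i+1$\\ \hline
$[2,1,4,1,X_i]$ & $i+3$\\ \hline
the arm with two $(-1)$-curves attached & $2$\\ \hline
$[2,1,4]$ with two $(-1)$-curves attached to the $(-4)$-curve & $4$\\ \hline
\end{tabular}
\end{center}

The chains $X_2$, $X_3$ and the $(-4)$-curve must occur in these three fibres. This already uses $2+3+4+2=11$ blow-ups. So there is no other singular fibre, and $X_1$ occurs too. Hence the singular fibres are
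$$[2,1,4,1,X_i],\qquad[2,1,X_j],\qquad[2,1,X_k],\qquad\{i,j,k\}=\{1,2,3\}.$$
The three choices of $i$ give different dual graphs of negative curves, and hence non-isomorphic surfaces.

\medskip
{\it Uniqueness.} The last component of each chain has multiplicity one. The sections of $\Sigma_n$ disjoint from $H$ are the graphs of polynomials of degree at most $n$. Prescribing jets of total length at most $11$, we find such a section $F^-$ whose proper transform meets the three last components. So $U$ is a surface as in Section 2.C, with $F^+=H$ and $r=3$. It is determined by $n$ and the three chains.

\medskip
{\it Existence.} Conversely, take this surface, for any $i$. The coefficients listed above show that $P$ is positive on each vertical $(-1)$-curve. Let $R$ be the sum of the components of multiplicity one of the singular fibres. By (\ref{seq}),
$$-K_U\equiv H+F^-+\tfrac12R+\tfrac12C.$$
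Since $\Delta\le H+\frac12R$, the class $P-\frac12C$ is effective. Every horizontal curve other than $H$ has positive self-intersection, so it is nef and $P$ is positive on it. Finally $P^2\ge\frac12P\cdot C>0$. So contracting $D$ gives a log del Pezzo surface. This proves Theorem \ref{three}. \qed

\section*{References}

\begin{description}
\item[{[AN]}] V. Alexeev and V. V. Nikulin: {\em Del Pezzo and K3 surfaces}, MSJ Memoirs {\bf 15}, 2006.
\item[{[Ar1]}] M. Artin: {\em Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. {\bf 84} (1962), 485--496.
\item[{[Ar2]}] M. Artin: {\em On isolated rational singularities of surfaces}, Amer. J. Math. {\bf 88} (1966), 129--136.
\item[{[BB]}] A. Bia\l ynicki-Birula: {\em Some theorems on actions of algebraic groups}, Ann. of Math. {\bf 98} (1973), 480--497.
\item[{[BW]}] J. W. Bruce and C. T. C. Wall: {\em On the classification of cubic surfaces}, J. London Math. Soc. {\bf 19} (1979), 245--256.
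\item[{[CP]}] I. Cheltsov and Yu. Prokhorov: {\em Del Pezzo surfaces with infinite automorphism groups}, arXiv:2007.14202.
\item[{[EV]}] H. Esnault and E. Viehweg: {\em Lectures on vanishing theorems}, DMV Seminar {\bf 20}, Birkh\"auser, 1992.
\item[{[FZ]}] H. Flenner and M. Zaidenberg: {\em ${\bf Q}$-acyclic surfaces and their deformations}, Contemp. Math. {\bf 162} (1994), 143--208.
\item[{[HP]}] P. Hacking and Yu. Prokhorov: {\em Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. {\bf 146} (2010), 169--192.
\item[{[HT]}] B. Hassett and Yu. Tschinkel: {\em Geometry of equivariant compactifications of ${\bf G}_a^n$}, Internat. Math. Res. Notices (1999), 1211--1230.
\item[{[Ka]}] Y. Kawamata: {\em On deformations of compactifiable complex manifolds}, Math. Ann. {\bf 235} (1978), 247--265.
\item[{[KN]}] T. Kawakami and M. Nagaoka: {\em Classification of Du Val del Pezzo surfaces of Picard rank one in characteristic two and three}, arXiv:2012.09405.
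\item[{[Ko]}] K. Kodaira: {\em On stability of compact submanifolds of complex manifolds}, Amer. J. Math. {\bf 85} (1963), 79--94.
\item[{[La]}] J. Lacini: {\em On rank one log del Pezzo surfaces in characteristic different from two and three}, arXiv:2005.14544.
\item[{[OW]}] P. Orlik and P. Wagreich: {\em Algebraic surfaces with $k^*$-action}, Acta Math. {\bf 138} (1977), 43--81.
\item[{[PP1]}] K. Palka and T. Pe\l ka: {\em Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries}, arXiv:2412.21174.
\item[{[PP3]}] K. Palka and T. Pe\l ka: {\em Classification of del Pezzo surfaces of rank one. III. Height 3}, arXiv:2508.13609.
\item[{[Ye]}] Q. Ye: {\em On Gorenstein log del Pezzo surfaces}, arXiv:math/0109223.
\end{description}

\end{document}
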